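\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=(\alph*)}
\numberwithin{equation}{section}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\swapnumbers
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Not}[equation]{Notation}
\newtheorem{Exa}[equation]{Example}
\newtheorem{Rem}[equation]{Remark}
\renewcommand{\thepart}{\Roman{part}}

\DeclareMathOperator{\Der}{D}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Cosupp}{Cosupp}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\triv}{triv}
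\DeclareMathOperator{\infl}{infl}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\cat}[1]{\mathscr{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\HFp}{\mathrm{H}\mathbb{F}_p}
\newcommand{\HZ}{\mathrm{H}\mathbb{Z}}
\newcommand{\HQ}{\mathrm{H}\mathbb{Q}}
\newcommand{\DE}{\Der(\E)}
\newcommand{\DEG}{\Der(\E_G)}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\ihom}{\mathsf{hom}}
\newcommand{\Loco}[1]{\operatorname{Loc}_{\otimes}\langle #1\rangle}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\begin{document}

\title{Stratification of spectral Mackey functors for compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

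\begin{abstract}
Barthel, Heard and Sanders proved that the category of spectral Mackey functors for a finite group, with coefficients in a commutative ring spectrum $\E$, is stratified if the category of $\E$-modules is stratified and has noetherian spectrum. We find the exact range of this theorem among all compact Hausdorff groups $G$ and all $\E\neq0$. Stratification holds if and only if it holds for $\E$-modules, $G$ has countably many conjugacy classes of closed subgroups, and $p$ is invertible in $\E$ whenever $G$ contains an infinite pro-$p$ group. The same is true of costratification. Under the last two conditions alone, we classify the localizing ideals and colocalizing coideals in terms of those of $\E$-modules. We also obtain classifications when the spectrum is not weakly noetherian. For instance, the localizing ideals of derived Mackey functors for $\Z_p$ or $\mathrm{SL}_2(\Z_p)$ correspond to the subsets of the Balmer spectrum.
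\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

An equivariant spectrum has one nonequivariant shadow for each subgroup, namely its geometric fixed points. These shadows do not determine the spectrum. One may still hope that they determine what can be built from it by sums, cones and tensor products, that is, the localizing ideal it generates. If so, every classification of localizing ideals in ordinary stable homotopy theory has an equivariant counterpart.

Barthel, Heard and Sanders \cite{BHS} obtained such a result through their theory of stratification. A rigidly-compactly generated tensor-triangulated category is \emph{stratified} if its Balmer spectrum is weakly noetherian and the Balmer--Favi support gives a bijection from its localizing ideals to the subsets of the spectrum. It is \emph{costratified} if cosupport does the same for colocalizing coideals \cite{BCHS}. Let $\E$ be a commutative ring spectrum and let $\DEG$ be the category of spectral $G$-Mackey functors with coefficients in $\E$. Then \cite[Theorem~15.1]{BHS} says that $\DEG$ is stratified provided that $G$ is finite, $\DE$ is stratified, and $\Spc(\DE^c)$ is noetherian.

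This theorem has been extended several times. For finite groups, costratification is treated in \cite{BCHS} and more general equivariant ring spectra in \cite{BCHNP}. Barthel, Heard, Sanders and Zou \cite[Theorem~I]{BHSZ} allow $G$ to be a compact Lie group. They require that $\DE$ be homologically stratified and satisfy Balmer's Nerves of Steel condition, and both hold when $\DE$ is stratified. Balchin, Barnes and Barthel \cite{BBB} treat profinite groups with rational coefficients, and show that stratification then holds exactly when the set $\Sub(G)/G$ of conjugacy classes of closed subgroups is countable. They point to compact Hausdorff groups as the common generalization of the Lie and profinite cases. These last two papers are the closest to ours.
\[ \ast\ \ast\ \ast \]

We determine all pairs $(G,\E)$, with $G$ compact Hausdorff, for which stratification holds. The category $\DEG$ is defined by passing to the colimit over the Lie quotients of $G$, as is done for profinite groups in \cite{BBB}. Put
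\[
\pi_\infty(G)=\{\,p \text{ prime}\mid G\text{ has an infinite closed pro-$p$ subgroup}\,\}.
\]

\begin{thmx}\label{thm:A}
Let $G$ be a compact Hausdorff group and $\E$ a nonzero commutative ring spectrum. Then $\DEG$ is stratified if and only if
\begin{enumerate}
\item $\DE$ is stratified;
\item $\Sub(G)/G$ is countable; and
\item every prime in $\pi_\infty(G)$ is invertible in $\pi_0\E$.
\end{enumerate}
The statement remains true with ``costratified'' in place of ``stratified''.
\end{thmx}

Conditions (b) and (c) are automatic for compact Lie groups, and (c) is automatic for rational coefficients. Thus Theorem~\ref{thm:A} contains both \cite[Theorem~15.1]{BHS} and the criterion of \cite{BBB}. As a new case, for $n\ge1$ the $E(n)$-local spectral Mackey functors at the prime $p$ for the group $\mathrm{SL}_2(\Z_\ell)$ are stratified if and only if $\ell\ne p$.

\subsection*{Arbitrary coefficients}
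Behind Theorem~\ref{thm:A} lies a classification that assumes nothing about the localizing ideals or the spectrum of $\DE$. The geometric fixed point functors $\Phi^H\colon\DEG\to\DE$ define a map
\[
\Theta\colon\{\text{localizing ideals of }\DEG\}\longrightarrow
\prod_{H\in\Sub(G)/G}\{\text{localizing ideals of }\DE\}
\]
which sends $\cat L$ to the family of ideals generated by the $\Phi^H\cat L$.

\begin{thmx}\label{thm:B}
Suppose that $\Sub(G)/G$ is countable and that the primes in $\pi_\infty(G)$ are invertible in $\pi_0\E$. Then $\Theta$ is a bijection, and there is a similar bijection for colocalizing coideals. For the sphere spectrum, $\Theta$ is a bijection if and only if $\Sub(G)/G$ is countable and $\pi_\infty(G)$ is empty.
\end{thmx}

For a finite or compact Lie group this applies to every $\E$. That case needs only isotropy separation. The work lies in passing to groups whose closed subgroups do not satisfy the descending chain condition.

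\subsection*{Beyond weakly noetherian spectra}
Condition (c) is forced for two different reasons. At finite positive chromatic height, the classification of localizing ideals really fails. At infinite height the spectrum ceases to be weakly noetherian, but the classification can survive. This matters for derived Mackey functors, where $\E=\HZ$.

The points of $\Spc(\DEG^c)$ are the primes $\cat P(H,\fp)$ with $H\in\Sub(G)/G$ and $\fp\in\Spc(\DE^c)$. If $\DE$ is stratified, we can therefore define a support by
\[
\sigma(t)=\{\,\cat P(H,\fp)\mid \fp\in\Supp(\Phi^Ht)\,\}.
\]

\begin{thmx}\label{thm:C}
Suppose that $\E\neq0$ and that $\DE$ is stratified. If $\sigma$ gives a bijection from the localizing ideals of $\DEG$ to the subsets of $\Spc(\DEG^c)$, then
\begin{enumerate}
\item $\Sub(G)/G$ is countable; and
\item at each prime $p\in\pi_\infty(G)$ we have $K(n)\otimes\E=0$ for all $0<n<\infty$.
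\end{enumerate}
The converse holds if the pro-$p$ subgroups of $G$ have finite rank for all $p$. In particular, the two conditions are necessary and sufficient for all compact $p$-adic Lie groups and for all virtually solvable compact groups.
\end{thmx}

We have not been able to remove the rank hypothesis from the converse. It is not needed for Theorems~\ref{thm:A} and~\ref{thm:B}. A group satisfying (a) but not the rank hypothesis would give a negative answer to a question of Lubotzky and Mann; see Remark~\ref{rem:rank}.

\subsection*{The method}
All three theorems come down to whether certain ring objects~$u_H$, one for each subgroup, generate $\DEG$ as a localizing ideal. In the language of \cite{BHSZ}, this says that geometric fixed points are weakly descendable. If they are not, countability lets us isolate a single subgroup $H$ responsible for the failure. We then reach a contradiction using the cohomological dimension of a profinite subgroup of the Weyl group of $H$.

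Several ideas are borrowed. Stevenson \cite{Ste14,Ste17} used isolated points to prove the local-to-global principle, and injective modules to disprove it for absolutely flat rings. Theorem~\ref{thm:descent} and Proposition~\ref{prop:countable} adapt these two arguments. Deducing descent from the vanishing of a composite of phantom maps follows Mathew \cite{Mat16}. The link between finite cohomological dimension and nilpotence for profinite groups is familiar from Clausen--Mathew \cite{CM21}.

\subsection*{Outline of the document}
Part~\ref{part:I} constructs the categories and reduces the classification to weak descendability. Part~\ref{part:II} studies when weak descendability holds. Part~\ref{part:III} examines the topology of the spectrum, proves the three theorems, and gives examples.

\part{Geometric fixed points}\label{part:I}

Throughout, $G$ is a compact Hausdorff group, subgroups are closed, and $\E$ is a nonzero commutative ring spectrum. We write $H\sim K$ for conjugacy and $H\le_GK$ for subconjugacy. We use the notation of \cite{BHS} for supports. In particular, $g(\fp)$ is the Balmer--Favi idempotent at $\fp$, and $\gen(\fp)$ is the set of generalizations of $\fp$. The dual of a compact object $x$ is $x^\vee$.

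\section{Spectral Mackey functors for compact groups}

\begin{Not}
Let $\cat N$ be the set of normal subgroups $N$ such that $G/N$ is a Lie group. It is closed under finite intersections, and $G=\lim_{\cat N}G/N$. If $S\le G$ is profinite and $N\in\cat N$, then $S\cap N$ is open in $S$, because a profinite Lie group is finite.
\end{Not}

\begin{Rem}\label{rem:sub}
The map
\[
\Sub(G)/G\longrightarrow\lim_{\cat N}\Sub(G/N)/(G/N)
\]
is bijective. For injectivity, note that the sets of elements conjugating $HN$ to $KN$ form a filtered family of closed subsets of $G$. For surjectivity, note that a compatible family of conjugacy classes is an inverse system of nonempty compact homogeneous spaces. Moreover, no subgroup of $G$ is conjugate to a proper subgroup of itself. For Lie groups one compares dimensions and numbers of components, and the general case follows by passing to the quotients $G/N$.
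\end{Rem}

\begin{Def}
Let $\Sp_G=\colim_{\cat N}\Sp_{G/N}$, the colimit being taken along inflation in presentably symmetric monoidal stable $\infty$-categories. Let $\E_G=\triv(\E)$ be the inflation of $\E$ from the trivial group, and let $\DEG$ be the homotopy category of $\E_G$-modules in $\Sp_G$.
\end{Def}

\begin{Rem}
For finite $G$ this is the category of spectral Mackey functors with values in $\E$-modules \cite[Proposition~14.3]{BHS}. For profinite $G$, the category $\Sp_G$ is compared with the other models in \cite{BBB}.

The category $\DEG$ is rigidly-compactly generated, and $\DEG^c$ is the filtered colimit of the $\Der(\E_{G/N})^c$. Hence compact objects, and maps between them, are inflated from Lie quotients. The functors $\Phi^{HN/N}$ commute with inflation and induce a coproduct-preserving tensor functor $\Phi^H\colon\DEG\to\DE$ with $\Phi^H\triv\simeq\mathrm{id}$. Restriction to a subgroup is obtained in the same way. The coherences needed here and below can be checked on spaces, since for a compact Lie group $\Gamma$ the category $\Sp_\Gamma$ is obtained from pointed $\Gamma$-spaces by inverting representation spheres \cite[Appendix~C]{GM23}. Colimits of objects are formed in the underlying $\infty$-categories.
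\end{Rem}

\begin{Def}
By \cite{BDS16} there are adjunctions $\Phi^H\dashv R_H\dashv\Phi_H^!$. Define the commutative ring object $u_H=R_H(\unit)$ of $\DEG$. The projection formula and its adjoints give
\begin{equation}\label{eq:proj}
\begin{aligned}
R_HM&\simeq u_H\otimes\triv M, & R_H\Phi^Ht&\simeq u_H\otimes t,\\
R_H\Phi^!_Ht&\simeq\ihom(u_H,t), & \Phi_H^!\ihom(s,t)&\simeq\ihom(\Phi^Hs,\Phi_H^!t).
\end{aligned}
\end{equation}
For $N\in\cat N$, let $u_{H,N}\in\DEG$ be the inflation of $u_{HN/N}\in\Der(\E_{G/N})$.
\end{Def}

\begin{Lem}\label{lem:u}
Let $H,K\le G$.
\begin{enumerate}
\item If $G$ is a Lie group, then $u_H\simeq\E_G\otimes(G/H_+)^\vee\otimes\widetilde E\mathcal F_{<H}$, where $\mathcal F_{<H}$ is the family of conjugates of proper subgroups of $H$.
\item In general, $u_H\simeq\colim_{\cat N}u_{H,N}$.
\item The unit is a retract of $\Phi^Hu_H$, and $\Phi^Ku_H=0$ if $K\not\sim H$.
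\end{enumerate}
\end{Lem}

\begin{proof}
For a Lie group, $\Phi^H$ is restriction to $H$ followed by localization away from the proper subgroups. So $u_H$ is coinduced from the restriction to $H$ of $\E_G\otimes\widetilde E\mathcal F_{<H}$, which gives (a). For (b), the maps from a compact object $x$ to either side form the group $\Hom(\Phi^Hx,\unit)$. In (c), the counit $\Phi^HR_H\unit\to\unit$ is a retraction of the unit map. The vanishing follows from (a) for Lie groups. In general, $KN\not\sim HN$ for small $N$ by Remark~\ref{rem:sub}, so it follows from (b).
\end{proof}

In particular, $u_H$ is obtained by extension of scalars from the corresponding object for the sphere spectrum.

\begin{Def}
We say that $(G,\E)$ is \emph{weakly descendable} if the objects $u_H$, for $H\le G$, generate $\DEG$ as a localizing ideal.
\end{Def}

\begin{Lem}\label{lem:Lie}
If $G$ is a Lie group, then $(G,\E)$ is weakly descendable, and every $y\in\DEG$ lies in $\Loco{u_H\mid\Phi^Hy\ne0}$.
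\end{Lem}

\begin{proof}
We show that $G/H_+$ lies in the ideal generated by all the $u_K$, by induction on the dimension and the number of components of $H$. The object $G/H_+\otimes(E\mathcal F_{<H})_+$ lies in it by induction. By Lemma~\ref{lem:u}(a), the object $G/H_+\otimes\widetilde E\mathcal F_{<H}$ is a retract of $G/H_+\otimes u_H\otimes G/H_+$. This completes the induction, and the case $H=G$ is weak descendability. It follows that $y\in\Loco{u_H\otimes y\mid H\le G}$, and we conclude by \eqref{eq:proj}.
\end{proof}

\begin{Prop}\label{prop:spc}
Put $\cat P(H,\fp)=\Spc(\Phi^H)(\fp)$. Then $(H,\fp)\mapsto\cat P(H,\fp)$ is a bijection $\Sub(G)/G\times\Spc(\DE^c)\to\Spc(\DEG^c)$.
\end{Prop}

\begin{proof}
The Balmer spectrum takes filtered colimits to limits \cite[Section~8]{Gal18}. By Remark~\ref{rem:sub} we may therefore assume that $G$ is a Lie group. Then the $\Phi^H$ are jointly conservative, and a jointly conservative family of coproduct-preserving tensor functors is jointly surjective on spectra \cite{BCHS24}. For injectivity, $\Spc(\triv)$ sends $\cat P(H,\fp)$ to $\fp$, and $\cat P(H,\fp)\in\supp(G/K_+)$ if and only if $H\le_GK$.
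\end{proof}

\section{Reduction to the coefficients}

\begin{Prop}\label{prop:reduction}
The map $\Theta$ is bijective if and only if $(G,\E)$ is weakly descendable. In that case, $\cat C\mapsto(R_H^{-1}\cat C)_H$ is a bijection from the colocalizing coideals of $\DEG$ to the families of colocalizing coideals of $\DE$ indexed by $\Sub(G)/G$.
\end{Prop}

\begin{proof}
By \eqref{eq:proj} and passage to right adjoints,
\[
\Phi^KR_HM\simeq\Phi^Ku_H\otimes M\qquad\text{and}\qquad
\Phi_K^!R_HM\simeq\ihom(\Phi^Hu_K,M).
\]
By Lemma~\ref{lem:u}(c), both objects vanish if $K\not\sim H$, and both have $M$ as a retract if $K=H$.

Let $\cat L$ be a localizing ideal. Then $R_H^{-1}\cat L$ is a localizing ideal containing $\Phi^H\cat L$, and each of its objects is a retract of an object of $\Phi^H\cat L$. Hence $\Theta(\cat L)=(R_H^{-1}\cat L)_H$. Given any family $(\cat L_H)_H$, the first paragraph shows that $\Theta$ sends
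\begin{equation}\label{eq:inverse}
\{\,t\mid\Phi^Ht\in\cat L_H\text{ for all }H\,\}
\end{equation}
to $(\cat L_H)_H$. So $\Theta$ is always surjective.

Suppose that $(G,\E)$ is weakly descendable. Then $t\in\cat L$ if and only if $u_H\otimes t\simeq R_H\Phi^Ht$ lies in $\cat L$ for all $H$. So \eqref{eq:inverse} recovers $\cat L$ from $\Theta(\cat L)$. Conversely, $\Theta$ takes the same value on $\Loco{u_H\mid H\le G}$ as on $\DEG$, so injectivity implies weak descendability.

Now assume weak descendability and let $\cat C$ be a colocalizing coideal. Then $\cat C_H=R_H^{-1}\cat C$ is a colocalizing coideal, since $R_H\ihom(M,M')\simeq\ihom(\triv M,R_HM')$. For fixed $t$, the objects $s$ with $\ihom(s,t)\in\cat C$ form a localizing ideal. Thus $t\in\cat C$ if and only if $\ihom(u_H,t)\in\cat C$ for all $H$. By \eqref{eq:proj}, this means that
\[
\cat C=\{\,t\mid\Phi_H^!t\in\cat C_H\text{ for all }H\,\}.
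\]
For an arbitrary family $(\cat C_H)_H$, this formula defines a colocalizing coideal, and the first paragraph shows that its preimage under $R_H$ is $\cat C_H$.
\end{proof}

\begin{Cor}\label{cor:reduction}
Suppose that $\Spc(\DEG^c)$ is weakly noetherian. Then $\DEG$ is stratified if and only if $(G,\E)$ is weakly descendable and $\DE$ is stratified. The same holds for costratification.
\end{Cor}

\begin{proof}
Each map $\Spc(\Phi^K)$ is injective. By \cite[Proposition~3.12]{BHS}, the space $\Spc(\DE^c)$ is weakly noetherian, and $\Phi^Kg(\cat P(H,\fp))$ is $g(\fp)$ if $K\sim H$ and zero otherwise. In particular $\cat P(H,\fp)\in\Supp(u_H)$. So stratification of $\DEG$ implies weak descendability. So does costratification, because it implies stratification \cite{BCHS}.

Assume weak descendability. By \eqref{eq:proj}, the $\Phi^K$ are jointly conservative, and so are the $\Phi_K^!$. Recall that $\Cosupp(t)=\{\cat P\mid\ihom(g(\cat P),t)\ne0\}$. We obtain
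\begin{align*}
\cat P(H,\fp)\in\Supp(t)&\iff\fp\in\Supp(\Phi^Ht),\\
\cat P(H,\fp)\in\Cosupp(t)&\iff\fp\in\Cosupp(\Phi_H^!t).
\end{align*}
Under the bijections of Propositions~\ref{prop:spc} and~\ref{prop:reduction}, the support map of $\DEG$ is therefore a product of copies of the support map of $\DE$. The same is true of the cosupport map.
\end{proof}

\part{Weak descendability}\label{part:II}

We first show that countability of $\Sub(G)/G$ is necessary for weak descendability. We then prove that it is sufficient for three basic kinds of coefficients, and finally exhibit the obstruction coming from Morava $K$-theory.

\section{Counting conjugacy classes}

\begin{Def}
A nonempty subset $\mathcal C\subseteq\Sub(G)/G$ is \emph{crowded} if for all $H\in\mathcal C$ and $N\in\cat N$ there is some $K\in\mathcal C$ with $K\not\sim H$ and $KN\sim HN$.
\end{Def}

\begin{Lem}\label{lem:crowded}
The set $\Sub(G)/G$ is countable if and only if it has no crowded subset. In that case $\cat N$ has a cofinal sequence $N_0\ge N_1\ge\cdots$ with $N_0$ profinite.
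\end{Lem}

\begin{proof}
Suppose that $\mathcal C$ is crowded. Recursively choose a descending sequence $N_j\in\cat N$ and subgroups $H_s\in\mathcal C$, for $s\in\{0,1\}^j$, such that the $2^j$ groups $H_sN_j$ are pairwise nonconjugate and $H_{s0}N_j\sim H_{s1}N_j\sim H_sN_j$. By Remark~\ref{rem:sub}, infinite binary sequences give pairwise nonconjugate subgroups of $G/\bigcap_jN_j$. So $\Sub(G)/G$ is uncountable.

Assume now that there is no crowded subset. We claim that $\dim G/N$ is bounded for $N\in\cat N$. Otherwise the maximal tori of the $G/N$ have unbounded dimension. They form a compatible family of conjugacy classes, so by Remark~\ref{rem:sub} there is an abelian subgroup $B\le G$ whose character group has infinite torsion-free rank. Take any such $B$ and any $N\in\cat N$. The characters of $BN/N$ form a finitely generated group $F$ of characters of $B$. Choose a character $\chi$ of infinite order with $\langle\chi\rangle\cap F=0$. Then $B'=\ker\chi$ is a proper subgroup of $B$ of the same kind, and $B'N=BN$. By Remark~\ref{rem:sub}, these subgroups form a crowded set. This proves the claim.

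Choose $N_0\in\cat N$ with $\dim G/N_0$ maximal. Then $N_0/N$ is finite for all $N\le N_0$ in~$\cat N$, so $N_0$ is profinite. We claim that there are only countably many such $N$. Each is reached from $N_0$ by a finite unrefinable chain in $\cat N$. So if the claim fails, some $U\le N_0$ in $\cat N$ has infinitely many maximal proper subgroups within $\cat N$. Choose $U_1,U_2,\dots$ among them with $U_1\cap\dots\cap U_n\not\le U_{n+1}$. By maximality, $(U_1\cap\dots\cap U_n)U_{n+1}=U$, so $U\to\prod_nU/U_n$ is onto. The normal subgroups $K_T=U\cap\bigcap_{n\in T}U_n$, for sets $T$ of positive integers, are therefore distinct. For $N\in\cat N$, the image of $N\cap U$ in the product is open, so it contains the $n$th factor for all large $n$. Changing $T$ at such an $n$ does not change $K_TN$. Hence the $K_T$ form a crowded set. This proves the claim and gives the cofinal sequence.

Finally, a compact Lie group has countably many conjugacy classes of subgroups. So $\Sub(G)/G$ is the limit of a sequence of countable discrete sets, which makes it a Polish space. If it were uncountable, the Cantor--Bendixson theorem would give a nonempty subset without isolated points, that is, a crowded subset.
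\end{proof}

\begin{Cor}\label{cor:prop}
Suppose that $\Sub(G)/G$ is countable. Then every pro-$p$ subgroup of $G$ is topologically finitely generated. If $p\in\pi_\infty(G)$, then $G$ contains a copy of $\Z_p$.
\end{Cor}

\begin{proof}
Let $S$ be a pro-$p$ subgroup which is not finitely generated, and let $N\in\cat N$. The Frattini subgroup of $S$ is not open, so some maximal open subgroup $S'<S$ does not contain $S\cap N$. Then $S'N=SN$, and $S'$ is not finitely generated. Thus such subgroups would form a crowded set. The second claim follows from Zelmanov's theorem that a finitely generated torsion pro-$p$ group is finite \cite{Zel92}.
\end{proof}

\begin{Prop}\label{prop:countable}
If $(G,\E)$ is weakly descendable, then $\Sub(G)/G$ is countable.
\end{Prop}

\begin{proof}
Suppose that $\mathcal C$ is a crowded set. We construct $t\ne0$ such that $\Hom(c\otimes u_H,t)=0$ for all compact $c$ and all $H$. This contradicts weak descendability.

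Let $h$ be the restricted Yoneda functor from $\DEG$ to the category of additive presheaves on $\DEG^c$. Every injective presheaf has the form $h(t)$ for an object $t$ such that $\Hom(s,t)\cong\Hom(h(s),h(t))$ for all $s$ \cite{Kra00}. Let $J\subsetneq h(\unit)$ consist of the maps $f\colon d\to\unit$ with $\Phi^Kf=0$ for all $K\in\mathcal C$. Choose $t$ such that $h(t)$ is the injective hull of $h(\unit)/J$. We get a map $\iota\colon\unit\to t$ such that $\iota f=0$ if and only if $f\in J$.

Suppose that $\theta\colon c\otimes u_H\to t$ is nonzero. Then the image of $h(\theta)$ meets the essential subobject $h(\unit)/J$ nontrivially. So there are a compact object $d$ and maps $a\colon d\to c\otimes u_H$ and $f\colon d\to\unit$ with $\theta a=\iota f\ne0$. Pick $K\in\mathcal C$ with $\Phi^Kf\ne0$. The map $f$ is inflated from some $G/N$, so this condition depends only on the class of $KN$. Since $\mathcal C$ is crowded, we can arrange that $K\not\sim H$.

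Let $I\to\unit$ be the fibre of $\unit\to u_H$. It is inverted by $\Phi^K$, and it vanishes after tensoring with the ring $u_H$. Writing $I$ as a filtered colimit of compact objects, we find a composite $\xi\colon d'\to I\to\unit$ with $d'$ compact and $\Phi^K\xi$ a split epimorphism. Then $\Phi^K(f\otimes\xi)\ne0$, so $f\otimes\xi\notin J$. But $u_H\otimes\xi=0$ gives $\iota(f\otimes\xi)=\theta(a\otimes\xi)=0$, a contradiction.
\end{proof}

\section{Descent for countably many conjugacy classes}

\begin{Rem}\label{rem:inputs}
We will use the following three results.
\begin{enumerate}
\item Let $\Gamma$ be a compact Lie group and let $W$ be the Weyl group of $H\le\Gamma$. The functor $\Sp_\Gamma\to\Fun(BW,\Sp)$ given by $\Phi^H$ with its residual action has a fully faithful right adjoint \cite[Section~5.1]{AMR}.
\item A pro-$p$ group has \emph{finite rank} if there is a bound on the number of generators needed for its subgroups. Such a group has an open subgroup of finite cohomological dimension \cite{Laz65,DDMS}.
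\item A map is \emph{phantom} if its composite with every map from a compact object is zero. In a rigidly-compactly generated category whose compact objects form an essentially countable category, any composite of two phantom maps vanishes \cite[Theorems~4.1.5 and~4.2.5]{HPS}.
\end{enumerate}
\end{Rem}

\begin{Thm}\label{thm:descent}
Suppose that $\Sub(G)/G$ is countable. Then $(G,\Lambda)$ is weakly descendable in each of the following cases:
\begin{enumerate}
\item $\Lambda=\HQ$;
\item $\Lambda=S^0_{(p)}$, where $p\notin\pi_\infty(G)$;
\item $\Lambda=\HFp$, where the pro-$p$ subgroups of $G$ have finite rank.
\end{enumerate}
\end{Thm}

\begin{proof}
Choose $N_0\ge N_1\ge\cdots$ as in Lemma~\ref{lem:crowded} and put $G_j=G/N_j$. We omit inflation functors from the notation. Let $\cat L=\Loco{u_K\mid K\le G}\subseteq\Der(\Lambda_G)$, and suppose that $\unit\notin\cat L$.

\smallskip\noindent\emph{Step 1: Isolating a subgroup.}
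Form the forest whose vertices of level $j$ are the conjugacy classes of subgroups of $G_j$. The parent of a vertex is its image in $G_{j-1}$. By Remark~\ref{rem:sub}, the infinite branches correspond to the elements of $\Sub(G)/G$. Call a vertex $U$ \emph{good} if $u_U\in\cat L$, and \emph{bad} otherwise.

Let $U$ have level $j$. For $U'\le G_{j+1}$, we have $\Phi^{U'}u_U\ne0$ only if $U'$ is a child of~$U$. By Lemma~\ref{lem:Lie} for $G_{j+1}$, the vertex $U$ is good if all its children are good. Conversely, if $U'$ is a child of $U$, then $u_{U'}$ is a retract of $u_{U'}\otimes u_U\simeq R_{U'}\Phi^Uu_U$. So the children of a good vertex are good. Finally, Lemma~\ref{lem:Lie} for $G_0$ shows that some vertex is bad.

The bad vertices thus form a nonempty subforest without leaves. If each of them lay on two bad branches, there would be uncountably many branches. So some bad vertex lies on exactly one bad branch. Let $H\le G$ correspond to that branch, and put $H_j=HN_j/N_j$. After discarding finitely many $N_j$ and renumbering, the only bad descendants of $H_0$ are the $H_j$. This remains true if we discard more terms. Put $w=u_{H_0}$, so that $w\notin\cat L$. Lemma~\ref{lem:Lie} gives
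\begin{equation}\label{eq:isolated}
y\in\Der(\Lambda_{G_j})\ \text{ and }\ \Phi^{H_j}y=0\quad\Longrightarrow\quad w\otimes y\in\cat L.
\end{equation}

\smallskip\noindent\emph{Step 2: Weyl groups.}
Let $W_j=N_G(HN_j)/HN_j=(G_j/H_j)^H$. The map $G_j/H_j\to G_0/H_0$ is an equivariant finite covering, so $\dim W_j=\dim W_0$. The kernel of $W_j\to W_0$ is
\[
\Delta_j=(N_G(HN_j)\cap N_0)/(HN_j\cap N_0),
\]
a subquotient of the finite group $N_0/N_j$. Hence $W_0$, as a $W_j$-space, is a finite disjoint union of copies of $W_j/\Delta_j$. By compactness,
\[
\Delta:=\lim_j\Delta_j=(N_G(H)\cap N_0)/(H\cap N_0).
\]

In case (b), the Sylow $p$-subgroups of $N_0$ are finite, so they meet $N_r$ trivially for large $r$. After discarding more terms, we may therefore assume in cases (a) and (b) that every $|\Delta_j|$ is invertible in $\Lambda$. In these cases put $m=1$.

In case (c), a Sylow $p$-subgroup of $\Delta$ has finite rank. Replacing $N_0$ by $N_r$ replaces $\Delta$ by an open normal subgroup, and these subgroups have trivial intersection. By Remark~\ref{rem:inputs}(b), we may assume that $\mathrm{cd}_p\,\Delta$ is finite. Choose $m>\mathrm{cd}_p\,\Delta$.

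\smallskip\noindent\emph{Step 3: A map with negligible cone.}
Let $\Psi_j$ be the functor from $\Lambda_{G_j}$-modules to $\Fun(BW_j,\Mod_\Lambda)$ given by $\Phi^{H_j}$ with its residual action. Let $b_j$ be the value of its right adjoint on the unit. By Remark~\ref{rem:inputs}(a), the functor $\Phi^{H_j}$ inverts $\unit\to b_j$. On objects inflated from $G_j$, the functor $\Psi_{j+1}$ is $\Psi_j$ followed by restriction along $W_{j+1}\to W_j$. This gives maps $b_j\to b_{j+1}$ under $\unit$. Let
\[
\beta\colon\unit\to b:=\colim_jb_j.
\]
Then $w\otimes\cone(\beta)\in\cat L$ by \eqref{eq:isolated}.

Let $\epsilon\colon I\to\unit$ be the fibre of $\unit\to u_H$. By Lemma~\ref{lem:u}(b), it is the colimit of the fibres $\epsilon_i\colon I_i\to\unit$ of $\unit\to u_{H_i}$. Every tensor power of $\epsilon$ has its cone in $\cat L$. Hence the composite
\[
\varphi=\beta\circ\epsilon^{\otimes m}\colon I^{\otimes m}\to b
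\]
satisfies $w\otimes\cone(\varphi)\in\cat L$.

\smallskip\noindent\emph{Step 4: The map is phantom near $H$.}
Put $k=\Lambda\otimes(G_0/H_0)_+$. We claim that $k\otimes\varphi$ is phantom. It suffices to show that for each $i$ there is some $j\ge i$ such that the map $I_i^{\otimes m}\to\unit\to b_j$ in $\Der(\Lambda_{G_j})$ vanishes on restriction to $HN_0/N_j$, since tensoring with $k$ is this restriction followed by induction. By adjunction, such vanishing is equivalent to that of $k\otimes I_i^{\otimes m}\to\unit\to b_j$, and then to that of
\[
\Psi_j(k)\otimes\Psi_j(I_i)^{\otimes m}\longrightarrow\Lambda .
\]
Now $\Psi_j(k)=\Lambda\otimes(W_0)_+$. By Step 2, we only need $\Psi_j(\epsilon_i)^{\otimes m}$ to vanish on restriction to $\Delta_j$.

By Lemma~\ref{lem:u}(a), $\Psi_i(\epsilon_i)$ is the fibre of the unit map $\Lambda\to F((W_i)_+,\Lambda)$, where $W_i$ acts by translation. Restricting functions to $\Delta_i\subseteq W_i$, we see that $\Psi_i(\epsilon_i)$ factors $\Delta_i$-equivariantly through the fibre $\zeta$ of $\Lambda\to F((\Delta_i)_+,\Lambda)$. In cases (a) and (b), the transfer splits the latter map, so $\zeta=0$ and we can take $j=i$. In case (c), $\zeta$ is a map $\Sigma^{-1}M\to\Fp$, where $M$ is the finite $\Delta_i$-module of $\Fp$-valued functions on $\Delta_i$ modulo constants. So $\zeta^{\otimes m}$ is a class in $H^m(\Delta_i;(M^\vee)^{\otimes m})$. By the continuity of Galois cohomology \cite[I.2.2]{Ser97},
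\[
\colim_jH^m(\Delta_j;(M^\vee)^{\otimes m})=H^m(\Delta;(M^\vee)^{\otimes m})=0.
\]
Thus the class vanishes on $\Delta_j$ for large $j$, which proves the claim.

\smallskip\noindent\emph{Step 5: Conclusion.}
Put $\psi=k\otimes\varphi$. The tensor product of a phantom map with any object is phantom, so $\psi\otimes\psi$ is a composite of two phantom maps. The category $\Der(\Lambda_G)^c$ is essentially countable, being the colimit of the essentially countable categories $\Der(\Lambda_{G_j})^c$. So $\psi\otimes\psi=0$ by Remark~\ref{rem:inputs}(c).

By Step 3, the cone of the zero map $w\otimes\psi\otimes\psi$ lies in $\cat L$. Hence so does its source $w\otimes k^{\otimes2}\otimes I^{\otimes2m}$, and therefore $w\otimes k^{\otimes2}\in\cat L$. But $k^\vee$ is a tensor factor of $w$, so $w$ is a retract of $w\otimes k^{\otimes2}\otimes(k^\vee)^{\otimes2}$. Thus $w\in\cat L$, contrary to Step 1.
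\end{proof}

\begin{Cor}\label{cor:descent}
Suppose that $\Sub(G)/G$ is countable, and that each $p\in\pi_\infty(G)$ satisfies one of the following conditions:
\begin{enumerate}
\item $p$ is invertible in $\pi_0\E$;
\item the pro-$p$ subgroups of $G$ have finite rank, and $\E/p\in\Loco{\E\otimes\HFp}$.
\end{enumerate}
Then $(G,\E)$ is weakly descendable.
\end{Cor}

\begin{proof}
The $\E$-modules $M$ with $\triv M\in\Loco{u_H\mid H\le G}$ form a localizing ideal~$\cat M$. For $\Lambda$ as in Theorem~\ref{thm:descent}, forgetting the module structure shows that $\triv\Lambda$ lies in the localizing ideal of $\Sp_G$ generated by the objects $u_H$ for the sphere. Extending scalars gives $\E\otimes\Lambda\in\cat M$. So $\cat M$ contains $\E\otimes\HQ$, and it contains $\E/p$ for every prime $p$. These objects generate $\DE$.
\end{proof}

\section{The obstruction at finite height}

\begin{Prop}\label{prop:height}
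Suppose that $p\in\pi_\infty(G)$ and that $K(n)\otimes\E\ne0$ for some Morava $K$-theory at $p$ with $0<n<\infty$. Then $(G,\E)$ is not weakly descendable.
\end{Prop}

\begin{proof}
By Proposition~\ref{prop:countable} we may assume that $\Sub(G)/G$ is countable. By Lemma~\ref{lem:crowded} there is an integer $r$ with $\dim G/N<2r$ for all $N\in\cat N$. By Corollary~\ref{cor:prop} there is a subgroup $A\cong\Z_p$. In this proof, $u_H$ denotes the object for the sphere spectrum.

We construct a nonzero $K(n)$-module $X$ in $\Sp_A$ such that $X\otimes\res^G_Au_H=0$ for all $H\le G$. This suffices. Indeed, $K(n)\otimes\E$ is a nonzero sum of shifts of $K(n)$, so $X\otimes\E\ne0$. The objects of $\DEG$ whose restriction annihilates $X\otimes\E$ then form a proper localizing ideal containing every $\E_G\otimes u_H$.

Put $Q_j=A/p^jA$. Choose faithful characters $L_j$ of $Q_j$ with $L_j^{\otimes p}=L_{j-1}$, and put $V_j=L_1\oplus\dots\oplus L_j$. Define
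\[
X_j=S^{V_j}\otimes F((EQ_j)_+,\triv K(n))\in\Sp_{Q_j},\qquad X=\colim_j\infl X_j.
\]
The transition maps are given by $V_j\subset V_{j+1}$ and Borel completion. The Thom isomorphism identifies $\pi_0^{Q_j}X_j$ with $K(n)^{2j}(BQ_j)$. It takes the canonical map $S^0\to X_j$ to the Euler class of $V_j$. With $q=p^n$ and $x$ the Euler class of $L_j$, we have
\[
K(n)^*(BQ_j)=K(n)^*[x]/(x^{q^j}).
\]
The Euler class of $V_j$ is a unit times $x^{1+q+\dots+q^{j-1}}$, which is nonzero. So the canonical class is nonzero in $\pi_0^AX=\colim_j\pi_0^{Q_j}X_j$, and $X\neq0$.

Let $H\ne1$, and take $N\in\cat N$ with $H\not\le N$. The restriction of $u_{H,N}$ to $A\cap N$ vanishes by Lemma~\ref{lem:u}(c). Greenlees and Sadofsky \cite[Theorem~1.1]{GS96} prove that $\widetilde EQ\otimes F(EQ_+,\triv K(n))=0$ for every finite group $Q$. So $X_j$ lies in the localizing ideal generated by $(Q_j)_+$. It follows that $\infl X_j\otimes\res u_{H,N}=0$ as soon as $p^jA\le N$. Passing to the colimit over $j$ and $N$ gives $X\otimes\res u_H=0$.

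Now let $H=1$, so that $u_{1,N}=(G/N_+)^\vee$. Given $j$, choose $N\in\cat N$ with $A\cap N\le p^{j+r}A$. The finite group $A/(A\cap N)$ acts freely on the manifold $G/N$, and it acts on $V=L_{j+1}\oplus\dots\oplus L_{j+r}$. Since $\dim G/N<2r$, the map $G/N_+\to S^0\to S^V$ is equivariantly null. Hence the canonical map $S^0\to S^V\otimes\res u_1$ is null. As $\res u_1$ is a ring, so is $\res u_1\to S^V\otimes\res u_1$. Thus every transition map $\infl X_j\to\infl X_{j+r}$ vanishes after tensoring with $\res u_1$, and $X\otimes\res u_1=0$.
\end{proof}

\begin{Rem}
The object $X$ is a telescope of nilpotent classes whose finite products are nonzero. Similar phenomena over truncated polynomial rings appear in \cite{Nee00}. It also shows that geometric fixed points for $\Z_p$ are not jointly conservative. To our recollection, examples of this failure for profinite groups are due to Bachmann and Burklund, and we do not claim that consequence as new.
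\end{Rem}

\part{Stratification and applications}\label{part:III}

It remains to decide when the spectrum is weakly noetherian and to assemble the results. We do not need a full description of the topology.

\section{Weakly visible points}

\begin{Rem}
By \cite[Remark~2.8]{BHS}, a Balmer spectrum is weakly noetherian if and only if for every point $\cat P$ there is a compact object $x$ with $\supp(x)\cap\gen(\cat P)=\{\cat P\}$. We then say that $x$ \emph{isolates} $\cat P$.
\end{Rem}

\begin{Prop}\label{prop:wn}
Suppose that $\Sub(G)/G$ is countable and that the primes in $\pi_\infty(G)$ are invertible in $\pi_0\E$. If $\Spc(\DE^c)$ is weakly noetherian, then so is $\Spc(\DEG^c)$.
\end{Prop}

\begin{proof}
Fix a point $\cat P(H,\fp)$. The integers $m$ with $\fp\in\supp(\E/m)$ form a prime ideal $(p)$ of $\Z$, where $p$ is zero or a prime outside $\pi_\infty(G)$. By Lemma~\ref{lem:crowded}, there is a profinite $N_0\in\cat N$ none of whose finite quotients has order in $(p)$. Let $y$ isolate $\fp$. We claim that $x=G/HN_{0+}\otimes\triv y$ isolates $\cat P(H,\fp)$.

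Certainly $\cat P(H,\fp)\in\supp(x)$. Let $\cat P(K,\fq)\in\supp(x)$ be a generalization of it. Applying $\Spc(\triv)$ gives $\fq=\fp$, and we also have $K\le_GHN_0$. Fix $N\le N_0$ in $\cat N$. The closed set $\supp(G/KN_+)$ contains $\cat P(K,\fp)$, so $H\le_GKN$. By Remark~\ref{rem:sub}, it is enough to show that the images $\bar H$ and $\bar K$ are conjugate in $\Gamma=G/N$.

Suppose they are not. Put $U=HN_0/N$. The index $m=[U:\bar H]$ is finite and is not in $(p)$. The groups $\bar H$, $\bar K$ and $U$ have the same dimension. Counting components, every $\Gamma$-conjugate of $\bar H$ inside $U$ has index $m$, and every $\Gamma$-conjugate of $\bar K$ inside $U$ has index less than $m$.

Let $a\in\pi_0^U(S^0)$ be the class of the finite $U$-set $\coprod U/H'$, where $H'$ runs over the $U$-conjugacy classes of subgroups of index $m$. The degree of $\Phi^{H'}a$ at such a subgroup is $[N_U(H'):H']$, which divides $m$. The degree at a subgroup of smaller index is zero. Regard $a$ as an element of $\pi_0^\Gamma$ of the ring $(\Gamma/U_+)^\vee$, and let $z$ be the cone of multiplication by $a$. For $L\le\Gamma$, the class $\Phi^La$ lies in the stable cohomotopy of the compact manifold $(\Gamma/U)^L$. Its degree at a point $\gamma U$ is the degree of $a$ at $\gamma^{-1}L\gamma$. A stable cohomotopy class of a finite complex is nilpotent if all its degrees vanish. Therefore $\Phi^{\bar H}a$ becomes a unit after inverting $m$, whereas $\Phi^{\bar K}a$ is nilpotent. Since $(\Gamma/U)^{\bar K}$ is nonempty, the closed set $\supp(\E_G\otimes z)$ contains $\cat P(K,\fp)$ but not $\cat P(H,\fp)$. This is a contradiction.
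\end{proof}

\begin{Prop}\label{prop:notwn}
Suppose that $\DE$ is stratified, $p\in\pi_\infty(G)$, and $\E\otimes\HFp\ne0$. Then $\Spc(\DEG^c)$ is not weakly noetherian.
\end{Prop}

\begin{proof}
Choose $\fp\in\Supp(\E\otimes\HFp)$ and put $M=g(\fp)\otimes\HFp$. For a compact $\E$-module $y$, we have $y\otimes_\E M=0$ if and only if $y\in\fp$, by \cite[Lemma~2.18]{BHS}.

We first prove a form of Smith's theorem: if $Q$ is a finite $p$-group and $x\in\Der(\E_Q)^c$ satisfies $\Phi^1x\in\fp$, then $\Phi^Qx\in\fp$. Taking geometric fixed points in stages reduces this to $Q=C_p$. As $x$ is dualizable,
\[
x\otimes F(EQ_+,\triv M)\simeq F(EQ_+,x\otimes\triv M)=0.
\]
Applying $\Phi^Q$ gives $\Phi^Qx\otimes_\E M^{tQ}=0$. The transfer $M_{hQ}\to M^{hQ}\to M$ is obtained by tensoring $g(\fp)$ with the transfer $\HFp\otimes BQ_+\to\HFp$, which is zero. So the split epimorphism $M^{hQ}\to M$ factors through $M^{tQ}$. Thus $M$ is a retract of $M^{tQ}$, and $\Phi^Qx\in\fp$.

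Since compact objects are inflated from Lie quotients, it follows that $\cat P(K,\fp)$ is a generalization of $\cat P(1,\fp)$ for every pro-$p$ subgroup $K\le G$. Let $S\le G$ be an infinite pro-$p$ group. Let $x$ be compact, inflated from $G/N$, with $\cat P(1,\fp)\in\supp(x)$. Then $K=S\cap N$ is nontrivial and $\Phi^Kx\simeq\Phi^1x$, so $\cat P(K,\fp)\in\supp(x)$. Hence no compact object isolates $\cat P(1,\fp)$.
\end{proof}

\section{The classification theorems}

\begin{Rem}\label{rem:nil}
We use the nilpotence theorem in the following form \cite[Theorem~3]{HS98}: a $p$-local ring spectrum $R$ with $K(n)\otimes R=0$ for all $0\le n\le\infty$ is zero. Here $K(0)=\HQ$ and $K(\infty)=\HFp$.
\end{Rem}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Assume (a)--(c). Then $(G,\E)$ is weakly descendable by Corollary~\ref{cor:descent}, and $\Spc(\DEG^c)$ is weakly noetherian by Proposition~\ref{prop:wn}. Corollary~\ref{cor:reduction} shows that $\DEG$ is stratified, or costratified if $\DE$ is.

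Conversely, suppose that $\DEG$ is stratified or costratified. By Corollary~\ref{cor:reduction}, the category $\DE$ has the same property and $(G,\E)$ is weakly descendable. In both cases $\DE$ is stratified. Condition (b) follows from Proposition~\ref{prop:countable}. Let $p\in\pi_\infty(G)$. Propositions~\ref{prop:height} and~\ref{prop:notwn} give $K(n)\otimes\E=0$ for $0<n\le\infty$. The ring spectrum $\E\otimes S^0/p\otimes(S^0/p)^\vee$ is $p$-local and rationally trivial, so it vanishes by Remark~\ref{rem:nil}. Hence $\E/p=0$, which is (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The bijections follow from Corollary~\ref{cor:descent} and Proposition~\ref{prop:reduction}. For the sphere, the two conditions are necessary by Propositions~\ref{prop:reduction}, \ref{prop:countable} and~\ref{prop:height}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Since $\DE$ is stratified, the map induced by $\sigma$ is $\Theta$ followed by a bijection. By Proposition~\ref{prop:reduction}, it is bijective exactly when $(G,\E)$ is weakly descendable. So (a) and (b) are necessary, by Propositions~\ref{prop:countable} and~\ref{prop:height}.

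For the converse we apply Corollary~\ref{cor:descent}. Let $p\in\pi_\infty(G)$. By stratification, we need only show that $\supp(\E/p)\subseteq\Supp(\E\otimes\HFp)$. Let $\fp\in\supp(\E/p)$, let $y$ isolate $\fp$, and let $R$ be the localization of $\ihom(y/p,y/p)$ at $\fp$. This is an $\E$-algebra with support $\{\fp\}$ in which $p$ is nilpotent. By (b), we have $K(n)\otimes R=0$ for all finite $n$. So $R\otimes\HFp\ne0$ by Remark~\ref{rem:nil}. Its support is nonempty and is contained in $\{\fp\}\cap\Supp(\E\otimes\HFp)$, as required.

Compact $p$-adic Lie groups satisfy the rank hypothesis \cite{DDMS}. If $G$ is virtually solvable and (a) holds, then by Corollary~\ref{cor:prop} each pro-$p$ subgroup is virtually an iterated extension of finitely generated abelian pro-$p$ groups. So it has finite rank.
\end{proof}

\begin{Rem}\label{rem:rank}
By Corollary~\ref{cor:prop}, countability of $\Sub(G)/G$ makes every pro-$p$ subgroup of $G$ noetherian, meaning that all its subgroups are finitely generated. Lubotzky and Mann \cite{LM87} asked whether noetherian pro-$p$ groups have finite rank, and as far as we know this is open. A positive answer would remove the rank hypothesis from Theorem~\ref{thm:C}.
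\end{Rem}

\begin{Exa}\label{exa:groups}
The groups $\Z_p$, the $p$-adic solenoid and $\mathrm{SL}_2(\Z_p)$ have $\pi_\infty(G)=\{p\}$ and countably many conjugacy classes of subgroups. For the solenoid, this holds because its dual $\Z[1/p]$ has countably many subgroups.

For $G=\mathrm{SL}_2(\Z_p)$, the Lie subalgebras of $\mathfrak{sl}_2(\Q_p)$ form finitely many $\mathrm{SL}_2(\Q_p)$-orbits, and hence countably many $G$-orbits. A subgroup with Lie algebra $\mathfrak h$ contains $U_r=\exp(\mathfrak h\cap p^r\mathfrak{sl}_2(\Z_p))$ as an open normal subgroup for large $r$. It is then determined by a finite subgroup of $N_G(\mathfrak h)/U_r$, and a compact $p$-adic Lie group has finitely many conjugacy classes of finite subgroups. By contrast, $\Z_p^2$ has uncountably many subgroups, so for this group $\Theta$ is not injective for any $\E\neq0$.
\end{Exa}

\begin{Cor}
Fix a prime $p$ and an integer $n\ge1$. The category of $E(n)$-local spectral $G$-Mackey functors is stratified if and only if $\Sub(G)/G$ is countable and $G$ has no infinite pro-$p$ subgroup.
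\end{Cor}

\begin{proof}
Apply Theorem~\ref{thm:A} to $\E=L_nS^0$. Its module category is stratified by the theorem of Hovey and Strickland, in the form given in \cite[Theorem~10.14]{BHS}. The only prime that is not invertible in $\E$ is $p$.
\end{proof}

\begin{Cor}
Let $G$ be a compact $p$-adic Lie group or a virtually solvable compact group. Then $\sigma$ gives a bijection from the localizing ideals of the category $\Der(\HZ_G)$ of derived Mackey functors to the subsets of $\Sub(G)/G\times\operatorname{Spec}(\Z)$ if and only if $\Sub(G)/G$ is countable. In that case the colocalizing coideals also correspond to these subsets.
\end{Cor}

\begin{proof}
The category $\Der(\Z)$ is stratified and costratified by Neeman's theorems \cite{Nee92,Nee11}, and $K(n)\otimes\HZ=0$ for $0<n<\infty$. Apply Theorem~\ref{thm:C} and Proposition~\ref{prop:reduction}.
\end{proof}

\begin{Rem}
For the three groups of Example~\ref{exa:groups}, the localizing ideals of $\Der(\HZ_G)$ therefore correspond to the subsets of the Balmer spectrum. By Proposition~\ref{prop:notwn}, that spectrum is not weakly noetherian, so these classifications lie outside the theory of stratification in \cite{BHS}.
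\end{Rem}

\end{document}
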